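\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}

\title{\bf Yoshinaga's characterizations of freeness\\ via the snake lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Na}{N^{\mathrm{aff}}}
\newcommand{\res}{\mathrm{res}}
\newenvironment{pf}[1][Proof]{\noindent{\bf #1.}\ }{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Yoshinaga characterized freeness of a hyperplane arrangement by its restricted
multiarrangement, together with the characteristic polynomial in dimension
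three, and together with local freeness along a hyperplane in higher dimensions.
We derive both characterizations from one observation: the cokernel of Ziegler's
restriction map is the kernel of a linear form acting on an explicitly presented
module. The proofs are short and use no sheaf cohomology, duality, Chern classes
or Solomon--Terao formula. As an application, we recover the freeness of the
extended Shi and Catalan arrangements.
\end{abstract}

\section{Introduction}

A central arrangement $\calA$ is free if its logarithmic vector fields form a
free module. Fix $H\in\calA$. The other hyperplanes cut out on $H$ a
multiarrangement $(\calA^H,\bfk)$, and Ziegler \cite{zie} showed that it is free
whenever $\calA$ is. Yoshinaga \cite[Theorems 3.2 and 4.9]{yos03} found what must
be added to obtain a converse; see \cite{yos04,yos05} for the published versions.
\begin{itemize}
\item[(1)] In dimension three, let $(d_1,d_2)$ be the exponents of
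$(\calA^H,\bfk)$. Then $\calA$ is free if and only if
$\chi(\calA,t)=(t-1)(t-d_1)(t-d_2)$. More precisely, the cokernel of the
restriction map has dimension $\chi_0(\calA,0)-d_1d_2$, where
$\chi_0=\chi/(t-1)$.
\item[(2)] In dimension at least four, $\calA$ is free if and only if
$(\calA^H,\bfk)$ is free and $\calA$ is locally free along $H$.
\end{itemize}

The proofs known to us treat these statements by different methods. Statement (1)
is obtained from the Solomon--Terao formula \cite{yos03,yos05}, or from the second
Chern class of a bundle on the projective plane \cite{survey}. Statement (2) is
obtained by adapting Horrocks' splitting criterion to reflexive sheaves
\cite{yos03,yos04,ay08,survey}. That argument needs the cohomology of line bundles
on projective space, and the vanishing of $\mathrm{H}^1$ for very negative twists
of a reflexive sheaf, which comes from Serre duality. Abe and Yoshinaga
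\cite{ay13} deduced from (2), by induction on the dimension, that local freeness
is needed only in codimension three.

The logarithmic vector fields are the kernel of an explicit map. We look instead
at its cokernel $N$. Let $z$ be an equation of $H$. In \S\ref{sec:pre}, the snake
lemma identifies the cokernel of the restriction map with the kernel of $z$ on
$N$. In \S\ref{sec:3} we obtain (1) by comparing the dimensions of $N/zN$ and
$N/(z-1)N$. In \S\ref{sec:4} we obtain (2), directly in its codimension three
form, by examining one associated prime of $N/zN$. That section is independent of
\S\ref{sec:3}, and the deepest result it uses is the Auslander--Buchsbaum formula.

In \S\ref{sec:app} we deduce the conjecture of Edelman and Reiner \cite{er}, first
proved in \cite{yos03}. As there, the freeness of Coxeter multiarrangements
\cite{ter,yos02} is an input to this application. It plays no part in (1) or (2).

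The theorems below are all known, and our contribution is the proof of (1) and (2).
Several ingredients have precedents. For a multiarrangement, the cokernel we use is
the module $D_2$ of Brandt and Terao \cite{bt} and DiPasquale \cite[\S3]{dip}; our
$N$ is a variant in which hyperplanes with the same trace on $H$ are grouped
together. Schulze \cite{sch} applied the Auslander--Buchsbaum formula to the
cokernel of the restriction map under a tameness hypothesis. Detecting torsion in a
family by associated primes of its special fibre is a standard device, familiar
from Hironaka's lemma and Koll\'ar's flatness criteria \cite{kol}.

\section{Preliminaries}\label{sec:pre}

Let $\bbK$ be an infinite field of any characteristic, and let $\calA$ be a central
arrangement in $V=\bbK^{\ell+1}$, $\ell\geq1$. Fix $H\in\calA$ and coordinates
$(z,x_1,\dots,x_\ell)$ with $H=\{z=0\}$. Put
$$R=\bbK[x_1,\dots,x_\ell],\qquad S=R[z].$$
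A \emph{flat} is an intersection of hyperplanes of $\calA$. For a point or a flat
$X$, the subarrangement of hyperplanes containing $X$ is written $\calA_X$.

The module $D(\calA)$ consists of the polynomial vector fields $\theta$ such that
$\theta\lambda\in\lambda S$ for the equation $\lambda$ of each hyperplane. It is
graded by the degree of the coefficients. If it is free, the degrees of a
homogeneous basis are the \emph{exponents} of $\calA$. With $E$ the Euler field,
subtracting $(\theta z/z)E$ from $\theta$ gives
$$D(\calA)=SE\oplus D_0(\calA),\qquad
D_0(\calA)=\{\theta\in D(\calA)\mid\theta z=0\}.$$
Thus $\calA$ is free if and only if $D_0(\calA)$ is free.

Let $\alpha_1,\dots,\alpha_n\in R$ be equations of the distinct hyperplanes cut out
on $H$ by the other members of $\calA$. Each of those members has a unique equation
of the form $\alpha_i-cz$ with $c\in\bbK$. Let $f_i$ be the product of the
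equations with a given $i$, and let $k_i=\deg f_i$. Then
$$f_i\equiv\alpha_i^{k_i}\pmod z .$$
The \emph{restricted multiarrangement} $(\calA^H,\bfk)$ consists of the hyperplanes
$\{\alpha_i=0\}$ of $H$ with multiplicities $k_i$. Its freeness and exponents are
those of the $R$-module $D(\calA^H,\bfk)$ of vector fields $\theta$ on $H$ with
$\theta\alpha_i\in\alpha_i^{k_i}R$ for all $i$.

These modules are instances of one construction. Let $P$ be $R$ or $S$, and
identify $P^\ell$ with $\bigoplus_jP\,\partial/\partial x_j$. For a sequence
$g=(g_1,\dots,g_n)$ of nonzero elements of $P$, define $D(g)$ and $N(g)$ by the
exact sequence
\begin{equation}\label{eq:def}
0\longrightarrow D(g)\longrightarrow P^\ell
\xrightarrow{\ \theta\mapsto(\theta\alpha_i)_i\ }
\bigoplus_{i=1}^nP/(g_i)\longrightarrow N(g)\longrightarrow0 .
\end{equation}
If $\theta z=0$, then $\theta(\alpha_i-cz)=\theta\alpha_i$. Since the factors of
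$f_i$ are pairwise coprime, we have $D_0(\calA)=D(f_1,\dots,f_n)$ over $S$. By
definition, $D(\calA^H,\bfk)=D(\alpha_1^{k_1},\dots,\alpha_n^{k_n})$ over $R$. Put
$$N=N(f_1,\dots,f_n),\qquad \Nb=N(\alpha_1^{k_1},\dots,\alpha_n^{k_n}).$$
Setting $z=0$ defines Ziegler's restriction map
$\rho:D_0(\calA)\to D(\calA^H,\bfk)$. We write $C$ for its cokernel.

\begin{Lemma}\label{lem:snake}
The kernel of $\rho$ is $zD_0(\calA)$, and there are isomorphisms of $S$-modules
$$C\cong\ker(z:N\to N),\qquad \Nb\cong N/zN .$$
\end{Lemma}

\begin{pf}
As $z$ does not divide any $f_i$, the rows of
$$
\begin{CD}
0@>>>S^\ell@>z>>S^\ell@>>>R^\ell@>>>0\\
@.@VVV@VVV@VVV\\
0@>>>\bigoplus S/(f_i)@>z>>\bigoplus S/(f_i)@>>>\bigoplus R/(\alpha_i^{k_i})@>>>0
\end{CD}
$$
are exact. The vertical maps are those of (\ref{eq:def}). The snake lemma gives the
exact sequence
$$0\to D_0(\calA)\xrightarrow{z}D_0(\calA)\xrightarrow{\rho}D(\calA^H,\bfk)
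\to N\xrightarrow{z}N\to\Nb\to0,$$
which contains all three assertions.
\end{pf}

\begin{Lemma}\label{lem:primes}
Let $\frp$ be a prime ideal of $P$.
\begin{itemize}
\item[\rm(i)] If $N(g)_\frp\neq0$, then $g_i\in\frp$ for at least two indices $i$.
\item[\rm(ii)] If $D(g)$ is free and $\frp$ is associated to $N(g)$, then $\frp$
has height at most two.
\end{itemize}
\end{Lemma}

\begin{pf}
(i) Otherwise at most one summand $P/(g_i)$ survives localization at $\frp$, and
$P^\ell$ maps onto each single summand.

(ii) The map $(\theta,u)\mapsto(\theta\alpha_i-u_ig_i)_i$ yields a free resolution
$$0\to D(g)\to P^\ell\oplus P^n\to P^n\to N(g)\to0 .$$
The Auslander--Buchsbaum formula \cite[Theorem 19.9]{eis} says that the depth and
the projective dimension of $N(g)_\frp$ add up to the height of $\frp$. The depth
is zero, and the projective dimension is at most two.
\end{pf}

Ziegler's theorem follows at once.

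\begin{Prop}[\cite{zie}]\label{prop:zie}
The arrangement $\calA$ is free if and only if $(\calA^H,\bfk)$ is free and $C=0$.
In that case the exponents of $\calA$ are $1$ and the exponents of
$(\calA^H,\bfk)$.
\end{Prop}

\begin{pf}
Suppose that $\calA$ is free and $C\ne0$. An associated prime of $C\subset N$
contains $z$. By Lemma \ref{lem:primes}(i) it contains two of the $f_i$, hence two
of the $\alpha_i$. Its height is then at least three, contrary to Lemma
\ref{lem:primes}(ii). So $C=0$, and $D(\calA^H,\bfk)=D_0(\calA)/zD_0(\calA)$ is
free.

Conversely, lift a homogeneous basis of $D(\calA^H,\bfk)=D_0(\calA)/zD_0(\calA)$ to
homogeneous elements of $D_0(\calA)$. They generate by the graded Nakayama lemma.
They are independent, because a nontrivial relation, divided by the largest
possible power of $z$, would remain nontrivial modulo $z$.
\end{pf}

\section{Free arrangements in $\bbK^3$}\label{sec:3}

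Let $\ell=2$. The module $D(\calA^H,\bfk)$ is a second syzygy over
$\bbK[x_1,x_2]$, so it is free by Hilbert's syzygy theorem. Its rank is two; let
$(d_1,d_2)$ be its exponents.

On the plane $z=1$, the arrangement $\calA$ cuts out $|\bfk|=\sum k_i$ affine
lines. Let $p$ run over their intersection points, and let $r_p$ be the number of
lines through $p$. The reduced characteristic polynomial is the characteristic
polynomial of this affine arrangement \cite[Proposition 2.51]{ot}, that is,
\begin{equation}\label{eq:chi}
\chi_0(\calA,t)=\frac{\chi(\calA,t)}{t-1}=t^2-|\bfk|\,t+\sum_p(r_p-1).
\end{equation}

\begin{Thm}[Yoshinaga]\label{thm:3}
We have $\dim_\bbK C=\chi_0(\calA,0)-d_1d_2$.
\end{Thm}

We first compute the cokernel (\ref{eq:def}) for lines through the origin.

\begin{Lemma}\label{lem:length}
Suppose that lines $\{\alpha_i=0\}$ in $\bbK^2$ with multiplicities $k_i$ form a
multiarrangement with exponents $(d_1,d_2)$. Then $d_1+d_2=\sum k_i$, and
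$$\dim_\bbK N(\alpha_1^{k_1},\dots,\alpha_n^{k_n})
=\binom{d_1}2+\binom{d_2}2-\sum_i\binom{k_i}2 .$$
\end{Lemma}

\begin{pf}
By Lemma \ref{lem:primes}(i) the module is supported at the origin, so its
dimension is finite. Count dimensions in degrees less than $s$, for large $s$. A
free $R$-module on one generator of degree $d$ contributes
$$\binom{s-d+1}2=\binom{s+1}2-ds+\binom d2 .$$
By (\ref{eq:def}), the required dimension therefore equals
$$\sum_i\left(k_is-\binom{k_i}2\right)-\sum_{j=1}^2\left(d_js-\binom{d_j}2\right).$$
This is independent of $s$, which gives both assertions.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:3}]
Put $\Na=N/(z-1)N=N(f_1|_{z=1},\dots,f_n|_{z=1})$. Since $N/zN=\Nb$ has finite
dimension, the graded Nakayama lemma shows that $N$ is a finitely generated graded
$\bbK[z]$-module. It is thus a direct sum of, say, $a$ copies of $\bbK[z]$ and $b$
modules of the form $\bbK[z]/(z^j)$ with $j\ge1$. Then $\dim\Nb=a+b$ and
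$\dim\Na=a$, while $\dim C=b$ by Lemma \ref{lem:snake}. Hence
\begin{equation}\label{eq:diff}
\dim C=\dim\Nb-\dim\Na .
\end{equation}

Two of the affine lines are either parallel or meet in one point, so
$$\sum_i\binom{k_i}2+\sum_p\binom{r_p}2=\binom{|\bfk|}2
=\binom{d_1}2+\binom{d_2}2+d_1d_2 .$$
Lemma \ref{lem:length} now gives $\dim\Nb=\sum_p\binom{r_p}2-d_1d_2$.

By Lemma \ref{lem:primes}(i), $\Na$ is supported at the points $p$. Locally at $p$,
each $f_i|_{z=1}$ is either a unit or a unit times the equation of a line through
$p$. So the localization of $\Na$ at $p$ is the module of Lemma \ref{lem:length}
for $r_p$ concurrent lines of multiplicity one. Their exponents are $(1,r_p-1)$: a
basis consists of the Euler field at $p$, and a constant field along one line
multiplied by the equations of the others. Hence $\dim\Na=\sum_p\binom{r_p-1}2$.
Substituting in (\ref{eq:diff}), we get $\dim C=\sum_p(r_p-1)-d_1d_2$.
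\end{pf}

Since $d_1+d_2=|\bfk|$, Proposition \ref{prop:zie} and (\ref{eq:chi}) give the
criterion.

\begin{Cor}\label{cor:3}
The arrangement $\calA$ is free if and only if
$\chi(\calA,t)=(t-1)(t-d_1)(t-d_2)$.
\end{Cor}

In \cite{yos03}, Theorem \ref{thm:3} is stated for differential forms. We check
that the two statements agree. Put $Q=zf_1\cdots f_n$ and
$\overline Q=\prod\alpha_i^{k_i}$. The module $\Omega^1(\calA)$ consists of the
$\eta/Q$, with $\eta$ a polynomial $1$-form, such that each equation $\lambda$ of a
hyperplane divides $d\lambda\wedge\eta$. Likewise $\Omega^1(\calA^H,\bfk)$ consists
of the $\eta/\overline Q$ on $H$ such that each $\alpha_i^{k_i}$ divides
$d\alpha_i\wedge\eta$. The map $\res:\Omega^1(\calA)\to\Omega^1(\calA^H,\bfk)$
discards the $dz$ term and sets $z=0$.

\begin{Prop}
The cokernel of $\res$ is isomorphic to $C$.
\end{Prop}

\begin{pf}
Let $\sigma=dx_1\wedge dx_2$, and let $\iota$ denote contraction. As
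$d\alpha_i\wedge\iota_\theta\sigma=(\theta\alpha_i)\sigma$, the map
$\theta\mapsto\iota_\theta\sigma/\overline Q$ is an isomorphism from
$D(\calA^H,\bfk)$ to $\Omega^1(\calA^H,\bfk)$. We show that it carries the image of
$\rho$ onto that of $\res$.

For $\eta/Q\in\Omega^1(\calA)$, the condition along $H$ says that
$\eta=z\,\iota_\theta\sigma+u\,dz$ with $\theta\in S^2$ and $u\in S$. The
$\sigma$-components of the other conditions give $\theta\in D_0(\calA)$, and
$\res(\eta/Q)=\iota_{\rho(\theta)}\sigma/\overline Q$. Conversely, for
$\theta\in D_0(\calA)$ the form $\eta=\iota_\theta\iota_E(dz\wedge\sigma)$ has this
shape, and
$d\lambda\wedge\eta=(\theta\lambda)\,\iota_E(dz\wedge\sigma)
-\lambda\,\iota_\theta(dz\wedge\sigma)$ is divisible by $\lambda$.
\end{pf}

\section{Free arrangements in $\bbK^{\ell+1}$ $(\ell\geq3)$}\label{sec:4}

We say that $\calA$ is \emph{locally free along $H$} if $\calA_x$ is free for every
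$x\in H\setminus\{0\}$. The main theorem is the equivalence of (a) and (b) below,
which is due to Yoshinaga. Condition (c) was added in \cite{ay13}.

\begin{Thm}\label{thm:main}
For $\ell\geq3$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\calA$ is free.
\item[\rm(b)] $(\calA^H,\bfk)$ is free, and $\calA$ is locally free along $H$.
\item[\rm(c)] $(\calA^H,\bfk)$ is free, and $\calA_X$ is free for every flat
$X\subset H$ of codimension three in $V$.
\end{itemize}
Moreover, {\rm(c)} implies {\rm(a)} for every $\ell\geq1$.
\end{Thm}

\begin{pf}
That (a) implies (b) follows from Proposition \ref{prop:zie} and the classical fact
that each localization $\calA_X$ of a free arrangement is free
\cite[Theorem 4.37]{ot}. That (b) implies (c) is clear: a flat $X$ of codimension
three is nonzero, and $\calA_X=\calA_x$ for a general $x\in X$.

Assume (c). By Proposition \ref{prop:zie}, it suffices to show that $C=0$. Suppose
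not. By Lemma \ref{lem:snake}, the graded submodule
$$T=\{u\in N\mid z^ju=0\text{ for some }j\}$$
is nonzero, so $T/zT\neq0$. If $zu\in T$ then $u\in T$. Thus $T\cap zN=zT$, and
$T/zT$ embeds in $N/zN=\Nb$.

Let $\frq\subset R$ be an associated prime of $T/zT$, and hence of $\Nb$. By Lemma
\ref{lem:primes}, $\frq$ contains two of the $\alpha_i$ and has height at most two.
It is therefore generated by these two linear forms, and its preimage
$\frp\subset S$ is the ideal of a flat $X\subset H$ of codimension three. Since
$T_\frp\neq0$, multiplication by $z$ is not injective on $N_\frp$. In other words,
$C_\frp\neq0$.

Let $f\notin\frp$ be the product of the equations of the hyperplanes in
$\calA\setminus\calA_X$. Any $\theta\in D(\calA^H,\bfk)$ is also logarithmic for
the restricted multiarrangement of $\calA_X$. As $\calA_X$ is free, Proposition
\ref{prop:zie} lifts $\theta$ to some $\widetilde\theta\in D_0(\calA_X)$. Then
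$f\widetilde\theta$ lies in $D_0(\calA)$ and restricts to $f|_{z=0}\,\theta$. Hence
$fC=0$, so $C_\frp=0$. This is a contradiction.
\end{pf}

\section{Application}\label{sec:app}

Let $\Phi$ be a reduced irreducible crystallographic root system of linear forms on
$\bbR^\ell$, with positive system $\Phi^+$ and Coxeter number $h$. Let
$\Psi\subset\Phi^+$ be an order ideal of the root poset. For $m\geq0$, let
$\calA^m(\Psi)$ be the affine arrangement of the hyperplanes
$$\{\alpha=j\}\quad(\alpha\in\Phi^+,\ j\in\bbZ,\ 1-m\leq j\leq m),\qquad
\{\alpha=-m\}\quad(\alpha\in\Psi).$$
The choices $\Psi=\emptyset$ and $\Psi=\Phi^+$ give the extended Shi and Catalan
arrangements. The \emph{cone} over $\calA^m(\Psi)$ consists of $H=\{z=0\}$ and the
corresponding hyperplanes $\{\alpha=jz\}$.

We quote the following theorem. The cases $\Psi=\emptyset$ and $\Psi=\Phi^+$, which
suffice for the Edelman--Reiner conjecture, are Terao's \cite{ter}. In them,
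$\calA^0(\Psi)$ is free, with exponents $(0,\dots,0)$ and the exponents of $\Phi$
respectively.

\begin{Thm}[\cite{ter,yos02}]\label{thm:multi}
Suppose that $\calA^0(\Psi)$ is free with exponents $(e_1,\dots,e_\ell)$. Give
$\{\alpha=0\}$ multiplicity $2m+1$ for $\alpha\in\Psi$, and $2m$ for
$\alpha\in\Phi^+\setminus\Psi$. This multiarrangement is free with exponents
$(e_1+mh,\dots,e_\ell+mh)$.
\end{Thm}

We also need the characteristic polynomials in rank two. For completeness we
include a count by alcoves, following the method of Athanasiadis \cite{ath} and
Yoshinaga \cite{worp}; see also \cite{aty}.

\begin{Lemma}\label{lem:rk2}
If $\ell=2$, then $\chi(\calA^m(\Psi),t)=\chi(\calA^0(\Psi),t-mh)$.
\end{Lemma}

\begin{pf}
Let $\Lambda$ be the coweight lattice. Call $x\in\Lambda$ \emph{good} if
$\alpha(x)\not\equiv j\pmod q$ for every line $\{\alpha=j\}$ of $\calA^m(\Psi)$.
Let $\nu_m(q)$ be the number of good points in $\Lambda/q\Lambda$. In types $A_2$,
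$B_2$ and $G_2$, the determinant of two distinct positive roots with respect to the
simple roots divides $h$. So if $q$ is large and prime to $h$, the lines have $q$
points each modulo $q$, and have the same incidences as over $\bbR$. By
(\ref{eq:chi}), $\nu_m(q)=\chi(\calA^m(\Psi),q)$ for such $q$. As $q-mh$ is also
prime to $h$, it suffices to prove $\nu_m(q)=\nu_0(q-mh)$.

For an affine root $a=\beta+j$, with $\beta\in\Phi$ and $j\in\bbZ$, put
$\epsilon(a)=1$ if $\beta\in\Phi^+$ or $-\beta\in\Psi$, and $\epsilon(a)=0$
otherwise. A point $x$ is good exactly when there are integers $j_\alpha$ with
$$j_\alpha q+m+1\leq\alpha(x)\leq(j_\alpha+1)q-m-\epsilon(-\alpha)
\qquad(\alpha\in\Phi^+).$$
These integers are determined by $x$. The inequalities
$j_\alpha<\alpha<j_\alpha+1$ define an alcove, since they hold at $x/q-v$ for small
strictly dominant $v$. Thus each good point is attached to exactly one alcove $F$,
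and the points attached to $F$ are the solutions $x\in\Lambda$ of
\begin{equation}\label{eq:alcove}
q\,a(x/q)\geq m+\epsilon(a)\qquad\text{for all affine roots $a$ positive on $F$.}
\end{equation}

Let $a_0,a_1,a_2$ be the simple affine roots of $F$. Every $a$ in
(\ref{eq:alcove}) is a nonnegative integer combination of them. If
$\epsilon(a)=1$, then some $a_i$ occurring in $a$ has $\epsilon(a_i)=1$, because a
root that is a sum of elements of $\Phi^+\setminus\Psi$ lies in
$\Phi^+\setminus\Psi$. Hence it is enough to impose (\ref{eq:alcove}) for
$a_0,a_1,a_2$.

Number these so that the linear parts of $a_1,a_2$ are a base of $\Phi$ and
$a_0+c_1a_1+c_2a_2=1$, where $c_1,c_2$ are the coefficients of the highest root.
Then $1+c_1+c_2=h$. The substitution $y_i=q\,a_i(x/q)-m$ identifies the points
attached to $F$ with the integer solutions of
$$y_0+c_1y_1+c_2y_2=q-mh,\qquad y_i\geq\epsilon(a_i).$$
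Their number depends on $m$ and $q$ only through $q-mh$. Summing over
representatives $F$ of the alcoves modulo translation by $\Lambda$ gives
$\nu_m(q)=\nu_0(q-mh)$.
\end{pf}

\begin{Thm}[{\cite[Theorems 5.8 and 5.12]{yos03}}]
If $\calA^0(\Psi)$ is free with exponents $(e_1,\dots,e_\ell)$, then the cone over
$\calA^m(\Psi)$ is free with exponents $(1,e_1+mh,\dots,e_\ell+mh)$. In particular,
the Edelman--Reiner conjecture holds: the cones over the extended Shi and Catalan
arrangements are free, with these exponents.
\end{Thm}

\begin{pf}
For $m=0$ the cone is the product of $\calA^0(\Psi)$ with the arrangement $\{z=0\}$
in a line, so let $m\geq1$. The restricted multiarrangement of the cone on $H$ is
the one in Theorem \ref{thm:multi}. By Proposition \ref{prop:zie}, only freeness of
the cone has to be proved.

If $\ell=2$, then $\calA^0(\Psi)$ is free for every $\Psi$, and its characteristic
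polynomial is $(t-e_1)(t-e_2)$. Lemma \ref{lem:rk2} and Corollary \ref{cor:3} show
that the cone is free.

In general, let $X\subset H$ be a flat of codimension three. The roots vanishing on
$X$ form a root system $\Phi_X$ of rank two, and $\Psi\cap\Phi_X$ is an order ideal
of $\Phi^+\cap\Phi_X$. Up to a product with an empty arrangement, the localization
of the cone at $X$ is the cone defined by these data and $m$. If $\Phi_X$ is
irreducible, this cone is free by the previous paragraph. Otherwise take its two
positive roots as coordinates $x_1,x_2$; then $f_1\,\partial/\partial x_1$ and
$f_2\,\partial/\partial x_2$ are a basis of $D_0$. So condition (c) of Theorem
\ref{thm:main} holds.
\end{pf}

\end{document}
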